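# Quadratic Hermite–Padé asymptotics for the exponential function by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the strong asymptotics, in the whole plane, of the scaled type I quadratic Hermite–Padé polynomials for $e^z$ and of their remainder. These results are due to Stahl and to Kuijlaars, Van Assche and Wielonsky. Suitable integration contours exist because a sublevel set is connected, and a reflection restricts which poles they enclose. The Airy formulas at the branch points then follow from the maximum principle.

## 1. Introduction

Put $p(w)=w(w^2-1)$. Let $I_P,I_Q,I_R$ be the residues of
$$\frac{(-1)^{n+1}n!}{(3n)^n}\,\frac{e^{3nzw}}{p(w)^{n+1}}$$
at $w=-1,0,1$, and put
$$I_E=I_P+I_Q+I_R. \tag{1}$$
Then $I_P=e^{-3nz}P_n$, $I_Q=Q_n$ and $I_R=e^{3nz}R_n$. Here $P_n,Q_n,R_n$ are polynomials of degree $n$ with leading coefficients $(-\frac12)^{n+1}$, $1$, $(-\frac12)^{n+1}$. Expansion at $w=\infty$ shows that $E_n:=I_E$ is $O(z^{3n+2})$ at $0$. So these are the scaled Hermite–Padé polynomials and their remainder, normalized as in [KVW].

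**Known results.** Stahl [S1, S2, S3] found the limit distributions of the zeros, and the strong asymptotics away from the zeros, by a saddle point analysis. (Our account of his work follows [KVW].) Kuijlaars, Van Assche and Wielonsky reproved these results [KVW, Theorems 2.5 and 2.8]. They also obtained uniform formulas near the curves of zeros and near the branch points [KVW, Theorems 2.9–2.11]. Their proof is a Deift–Zhou analysis of a $3\times3$ Riemann–Hilbert problem, with fourteen contours, a global parametrix and four local ones. The type II problem was later treated by the same method [KSVW]. I know of no later simplification of these two proofs.

**What is new.** The formulas below are those of [KVW], with the same regions of validity and the same error terms. The proof is new.

The main difficulty in a saddle point analysis is to decide which saddle governs which integral; see [BHS] for a discussion in a related problem. We settle this with the reflection argument of Lemma 1 and the relation (1). We trace no steepest descent path and treat no coalescing saddles. We use neither Riemann–Hilbert problems nor the theory of quadratic differentials.

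Beyond basic complex analysis, the asymptotic formulas need only Stirling's formula, Laplace's method at one simple saddle, and standard facts about $\operatorname{Ai}$. No result of the papers above is assumed.

## 2. The theorem

Put
$$F(z,w)=-\frac{e^{3zw-1}}{3p(w)},\qquad Z(w)=\frac{p'(w)}{3p(w)}=\frac{w^2-\frac13}{w(w^2-1)}.$$
Then
$$I_X(z)=-\frac{n!\,e^n}{n^n}\,\frac1{2\pi i}\oint F(z,w)^n\,\frac{dw}{p(w)}, \tag{2}$$
where the contour encloses $\{-1\}$, $\{0\}$, $\{1\}$ or all three poles, for $X=P,Q,R,E$ respectively. We have
$$\partial_w\log F=3(z-Z(w)),\qquad \partial_w^2\log F=-3Z'(w)=\frac{3w^4+1}{p(w)^2}. \tag{3}$$

The *saddles* are the three solutions of $Z(w)=z$. Their sum is $1/z$ and their product is $-1/(3z)$. They are simple except at the images under $Z$ of the zeros of $3w^4+1$, which are
$$z_1=3^{-1/4}e^{7\pi i/12},\qquad z_2=\bar z_1,\qquad z_3=-z_1,\qquad z_4=-z_2 .$$
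For a saddle $\sigma=\sigma(z)$ write $F_\sigma=F(z,\sigma(z))$, and call $H_\sigma=\log|F_\sigma|$ its *height*. By (3),
$$F_\sigma'/F_\sigma=3\sigma. \tag{4}$$

### Curves and branches

The assertions of this subsection are proved in Section 3.

For $\operatorname{Re}z\le0$, $z\ne0$, exactly two saddles $\sigma,\tau$ lie in the closed left half-plane. Let $\Sigma$ be the set of such $z$ with $H_\sigma=H_\tau$. By (4), this is the condition $\operatorname{Re}\int_{z_1}^z(\sigma-\tau)\,dz=0$ used in [KVW]. The set $\Sigma$ consists of

- an arc $\Gamma_P$ from $z_1$ to $z_2$;
- two arcs from $z_1,z_2$ to points $iy^*,-iy^*$, where $y^*>0$;
- two arcs from $z_1,z_2$ to $\infty$.

Let $\Gamma_R=-\Gamma_P$. Let $\Gamma_Q$ consist of the arcs in the second item, their negatives, and $[-iy^*,iy^*]$. Let $\Gamma_E$ consist of the unbounded arcs and their negatives. These curves cut the plane into six domains, named as in the following sketch, where $\Gamma_Q$ is the central tree.

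```
           Γ_E |     D∞,U      | Γ_E
            z1 o----- iy* -----o z4
              /        |        \
    D∞,P   Γ_P   D_P   0   D_R   Γ_R   D∞,R
              \        |        /
            z2 o---- -iy* -----o z3
           Γ_E |     D∞,L      | Γ_E
```

Put
$$D_\infty=\mathbb C\setminus\overline{D_P\cup D_R},\qquad M=\mathbb C\setminus\overline{D_{\infty,P}\cup D_{\infty,R}}.$$
The $+$ side of an oriented arc is its left side. On $\Gamma_P$ and $\Gamma_R$ this is the side of $D_P$ and $D_R$.

The saddles form three branches $\psi_P,\psi_Q,\psi_R$, with values $-1,0,1$ at $\infty$ and cuts $\Gamma_P$, $\Gamma_P\cup\Gamma_R$, $\Gamma_R$ respectively. Take $\sqrt{3w^4+1}$ positive for large positive $w$, with cuts $\psi_{P+}(\Gamma_P)$ and $\psi_{R+}(\Gamma_R)$. For $X=P,Q,R$ put
$$F_X=F_{\psi_X},\qquad H_X=H_{\psi_X},\qquad s_X=\sqrt{3\psi_X^4+1},\qquad W_X=F_X^n/s_X .$$

### Statement

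We write $[A]$ for $A\cdot(1+O(1/n))$.

**Theorem.**

**(a) Away from the zeros.** The following formula for $I_X$ holds uniformly on compact subsets of $\mathbb C\setminus\Gamma_X$:
$$I_P=-[W_P],\qquad I_R=-[W_R],$$
$$I_Q=\begin{cases}-[W_Q]&\text{in }D_\infty,\\ \phantom{-}[W_P]&\text{in }D_P,\\ \phantom{-}[W_R]&\text{in }D_R,\end{cases}
\qquad
I_E=\begin{cases}-[W_Q]&\text{in }M,\\ -[W_P]&\text{in }D_{\infty,P},\\ -[W_R]&\text{in }D_{\infty,R}.\end{cases}$$
The main terms for $I_Q$ and $I_E$ are analytic across the open arcs $\Gamma_P$ and $\Gamma_R$.

**(b) Near the curves.** Locally uniformly,
$$I_Q=[W_P]-[W_Q]+[W_R]\ \text{ in }M,\qquad I_E=-[W_P]-[W_Q]-[W_R]\ \text{ in }D_\infty,$$
$$I_P=-[W_P]\pm[W_Q]\ \text{ in }\{H_Q<H_P\}\cup(\Gamma_P\setminus\{z_1,z_2\}).$$
The sign is $+$ in $D_{\infty,P}$ and $-$ elsewhere. On $\Gamma_P$ either boundary value may be used. The last formula also holds with $R,z_3,z_4$ in place of $P,z_1,z_2$.

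**(c) Near the branch points.** In a small disc about $z_1$, cut along $\Gamma_P$, put
$$\varphi=\tfrac32\int_{z_1}^z(\psi_Q-\psi_P)\,dz,\qquad f=(\tfrac32\varphi)^{2/3},\qquad G=F_Pe^{\varphi},\qquad a_X=-\frac1{F_Xs_X},$$
where $f$ is the branch that is conformal at $z_1$ and negative on $\Gamma_P$. With principal powers of $f$, put
$$\alpha=(a_P+ia_Q)f^{1/4},\qquad \beta=(-a_P+ia_Q)f^{-1/4}.$$
Let $N=n+1$, $\omega=e^{2\pi i/3}$ and $y_k(t)=\omega^k\operatorname{Ai}(\omega^kt)$. In some fixed disc about $z_1$, the functions $G,\alpha,\beta$ are analytic and zero-free. Uniformly in that disc, $I_P$, $I_Q$ and $-I_E$ equal
$$\sqrt\pi\,G^N\Big(n^{1/6}[\alpha]\,y_k(N^{2/3}f)+n^{-1/6}[\beta]\,y_k'(N^{2/3}f)\Big)$$
with $k=0$, $-1$ and $1$ respectively. The other branch points follow by the symmetries $z\mapsto\bar z$ and $z\mapsto-z$.

**(d) Potentials and zeros.** Let $\chi_X$ be the saddle appearing in the formula for $I_X$ in (a), and put
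$$d\mu_X=\frac3{2\pi i}(\chi_{X-}-\chi_{X+})\,dz\quad\text{on }\Gamma_X.$$
These measures are positive, and $\mu_P,\mu_Q,\mu_R$ have mass $1$. The functions $g_X(z)=\int\log(z-\zeta)\,d\mu_X(\zeta)$ satisfy
$$e^{g_P}=-2e^{3z}F_P,\quad e^{g_R}=-2e^{-3z}F_R,\quad e^{g_Q}=F_{\chi_Q},\quad z^3e^{-g_P-g_R}=F_Q. \tag{5}$$
Let $\nu_n$ put mass $1/n$ at each zero of $I_X$, omitting the $3n+2$ zeros at $0$ when $X=E$. Then $\int\phi\,d\nu_n\to\int\phi\,d\mu_X$ for every bounded continuous $\phi$. For $X=E$ we require in addition $\phi=O(|z|^{-2})$ at $\infty$.

The $\mu_X$ are the measures of [KVW, Definition 2.3]. By (4), the functions $\varphi_P,\varphi_R$ of that paper satisfy $e^{2\varphi_X}=F_Q/F_X$. Substituting this and (5) turns (a) into their Theorem 2.8. For example,
$$(-2)^{n+1}P_n=\frac{2e^{ng_P}}{\sqrt{3\psi_P^4+1}}\,\big(1+O(1/n)\big).$$
Likewise (b) becomes their Theorems 2.9 and 2.10, and (c) becomes their Theorem 2.11, with $h_1=e^{-3z}\alpha$ and $h_2=e^{-3z}\beta$. Part (d) contains their Theorems 2.4 and 2.5.

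The symmetry $(z,w)\mapsto(-z,-w)$ exchanges $P$ and $R$, so we mostly work in $\operatorname{Re}z\le0$.

## 3. The saddles and their heights

Write $w^*=-\bar w$ for the reflection in the imaginary axis. Since $|p(w^*)|=|p(w)|$,
$$\log|F(z,w)|-\log|F(z,w^*)|=6\operatorname{Re}z\,\operatorname{Re}w. \tag{6}$$

**Location.** For real $v$,
$$Z(-iv)=i\,\frac{v^2+\frac13}{v(v^2+1)}, \tag{7}$$
and $Z'\ne0$ on the imaginary axis. So $Z$ maps the extended imaginary axis bijectively onto itself. For imaginary $z\neq0$, exactly one saddle is therefore imaginary, and the other two are mirror images.

For $z<0$ there is one saddle in each of $(-\infty,-1)$, $(-1,0)$ and $(0,1)$. No saddle can cross the imaginary axis while $\operatorname{Re}z<0$. Hence for $\operatorname{Re}z\le0$ exactly one saddle has positive real part. We call it $\psi_R$, and the other two $\sigma,\tau$.

As $z\to\infty$, the saddles are $j+\frac1{3z}+O(z^{-2})$ for $j=-1,0,1$. The corresponding values of $F$ are
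$$-\frac{z\,e^{3jz}}{p'(j)}\,\big(1+O(1/z)\big), \tag{8}$$
where the last factor is analytic at $\infty$. As $z\to0$, two saddles tend to $\pm1/\sqrt3$. The third is $1/z+O(z)$, and its value of $F$ has a triple zero.

**The set $\Sigma$.** Consider $d=H_\sigma-H_\tau$, which is defined up to sign, in the closed second quadrant.

1. By (4), $\nabla d\ne0$ except at $z_1$. Also $|d|\to\infty$ at $0$. So $\Sigma$ is a smooth curve away from $z_1$, and $d$ changes sign across it.

2. The analytic function $(\sigma-\tau)^2$ has a simple zero at $z_1$. Hence $\frac32\int_{z_1}^z(\sigma-\tau)\,dz=\pm\frac23f^{3/2}$ with $f$ conformal at $z_1$. Locally $\Sigma=\{f^3\le0\}$, which consists of three arcs.

3. On the negative axis take $\sigma<\tau$. Then $\partial_xd=3(\sigma-\tau)<0$, and $d$ runs from $+\infty$ to $-\infty$. So $\Sigma$ meets this half-axis once, transversally, at a point $-x^*$.

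4. For $z=iy$ with $y>0$, take $\sigma=-iv$, where $v>0$. The sum of the saddles gives $2\operatorname{Im}\tau=v-1/y$, and (7) gives $vy>\frac13$. Hence $\partial_yd=\frac32(3v-1/y)>0$, as also observed in [KVW, §3]. Since $d$ runs from $-\infty$ to $\log2$, the set $\Sigma$ meets this half-axis once, transversally, at a point $iy^*$.

5. By (8), $\pm d=3\operatorname{Re}z+\log2+O(1/z)$ at infinity, and this expansion can be differentiated. So far out, $\Sigma$ is a single arc.

The set $\Sigma$ contains no closed curve in the quadrant, since the subharmonic function $|d|$ would vanish inside it. So in the quadrant $\Sigma$ is a forest with one vertex of degree three and three ends, namely $-x^*$, $iy^*$ and $\infty$. It must consist of three arcs from $z_1$ to these ends. Conjugation gives the description in Section 2.

**Branches.** For $\operatorname{Re}z\ge0$, let $\psi_P$ be the only saddle with negative real part. In the left half-plane, $(\sigma-\tau)^2$ has just the two simple zeros $z_1,z_2$. So $\sigma,\tau$ are single-valued off $\Gamma_P$ and are exchanged across it. One of them continues $\psi_P$, and the other is $\psi_Q$. The right half-plane is symmetric.

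The cut $\psi_{P+}(\Gamma_P)$ lies in the left half-plane. It meets the real axis only at $\psi_{P+}(-x^*)$, which lies in $(-1,0)$ because $\psi_P(0)$ does. The other cut is its negative. Hence
$$s_P(\infty)=s_R(\infty)=2,\qquad s_Q(\infty)=-1. \tag{9}$$
On the open arc $\Gamma_P$, the point $\psi_{P-}=\psi_{Q+}$ is off the cuts, while $\psi_{P+}=\psi_{Q-}$ is approached from opposite sides of a cut. Thus
$$F_{P\pm}=F_{Q\mp},\qquad s_{P-}=s_{Q+},\qquad s_{P+}=-s_{Q-}\qquad\text{on }\Gamma_P. \tag{10}$$
This proves the last sentence of (a).

**Heights.** The behaviour at $0$, formula (8) and item 4 give
$$H_Q<H_P\ \text{ in }D_P\cup D_{\infty,P},\qquad H_Q>H_P\ \text{ in }(D_{\infty,U}\cup D_{\infty,L})\cap\{\operatorname{Re}z\le0\}. \tag{11}$$
By (6), $H_P=H_R$ on the imaginary axis. Move horizontally to the left from that axis, continuing $\psi_P$ continuously as a saddle $\sigma$. Then $\partial_x(H_\sigma-H_R)=3\operatorname{Re}(\sigma-\psi_R)<0$. Therefore
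$$H_R<\max(H_P,H_Q)\qquad\text{for }\operatorname{Re}z<0. \tag{12}$$

## 4. Contours by reflection

Fix $z\ne0$ and put $h(w)=\log|F(z,w)|$. A *loop through* a simple saddle $\sigma$ is a simple closed polygon that passes straight through $\sigma$ in the direction of steepest descent of $h$, and on which $h<h(\sigma)$ except at $\sigma$.

**Lemma 1.** Let $\operatorname{Re}z\le0$ and $z\notin\{0,z_1,z_2\}$.

1. Some loop through $\psi_R$ encloses exactly the pole $1$.
2. If $\operatorname{Re}z<0$, each of the other two saddles has a loop enclosing exactly $\{-1\}$, $\{0\}$ or $\{-1,0,1\}$.
3. If $\operatorname{Re}z=0$, the saddle $\psi_Q$ has a loop enclosing exactly $\{0\}$ or $\{-1,0,1\}$.

*Proof.* Let $\sigma$ be any saddle and $c=h(\sigma)$.

*The set $\{h<c\}$ is connected.* It has no bounded component, by the minimum principle. On a large circle $|w|=r$, with $\theta=\arg(zw)$,
$$h=3|z|r\cos\theta+O(\log r),\qquad \partial_\theta h=-3|z|r\sin\theta+O(1).$$
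So the set meets every large circle in a single arc, and it has only one unbounded component.

*Loops exist.* Take a short segment through $\sigma$ in the direction of steepest descent, and join its ends by a polygonal path in $\{h<c\}$. This path avoids $\sigma$. Keep a simple subpath that joins the two halves of the segment and meets the segment nowhere else. Together with part of the segment, it forms a loop.

*Every loop encloses a pole.* Otherwise $h\le c$ inside it, by the maximum principle. But $h>c$ near $\sigma$ on both halves of the normal to the segment.

We now use two facts. By (6), reflecting a point from the left half-plane to the right does not increase $h$. By (3),
$$\frac{d^2}{dv^2}h(iv)=\frac{3v^4+1}{v^2(1+v^2)^2}>0,$$
so $h$ is convex on each half of the imaginary axis.

(1) In the construction above, first replace each part of the path in the left half-plane by its mirror image. The resulting loop lies in the closed right half-plane, so the only pole it can enclose is $1$.

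(2) Take any loop through $\sigma$. If it lies in the closed left half-plane, it encloses exactly $-1$. Otherwise, follow it from $\sigma$ in both directions until it first meets the imaginary axis, at distinct nonzero points $ia$ and $ib$.

- If $ab>0$, close this arc with the segment $[ia,ib]$, on which $h<c$ by convexity. The new loop encloses exactly $-1$.
- If $ab<0$, close the arc with its mirror image, on which $h<c$ by (6). The new loop is symmetric and encloses $0$. So it encloses $\{0\}$ or $\{-1,0,1\}$.

(3) Now $\sigma=ia$. By convexity, $h\ge c$ on the half-axis containing $\sigma$. By (3), the direction of steepest descent is horizontal. Follow a loop from $\sigma$ to the left until it first returns to the axis, at $ib$. Then $h(ib)<c$, so $ab<0$. Close this arc with its mirror image, as before. ∎

Let $\sigma(z)$ be a simple saddle, analytic near $z_0\ne0$. Say that $I_X$ *follows $\sigma$ at $z_0$* if
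$$I_X=\pm\big[F_\sigma^n/\sqrt{3\sigma^4+1}\,\big]$$
uniformly near $z_0$, with a sign independent of $n$ and $z$. This is an open condition on $z_0$. A function cannot follow two different saddles, since by (4) their heights do not agree on any open set.

**Lemma 2.** If, for $z=z_0$, some loop through $\sigma$ encloses exactly the poles belonging to $I_X$, then $I_X$ follows $\sigma$ at $z_0$.

*Proof.* For $z$ near $z_0$, use in (2) the loop translated by $\sigma(z)-\sigma(z_0)$. On a fixed short piece $w=\sigma(z)+te^{i\theta}$, $|t|\le\varepsilon$, we have
$$\log\frac{F}{F_\sigma}=-\frac{\lambda t^2}2+O(t^3),\qquad \lambda=-e^{2i\theta}\,\frac{3\sigma^4+1}{p(\sigma)^2},$$
with $\lambda>0$ at $z_0$. By continuity there is $\delta>0$ such that, for all $z$ near $z_0$, we have $\operatorname{Re}\lambda\ge\delta$, and $|F/F_\sigma|\le e^{-\delta}$ on the rest of the contour. Laplace's method gives, uniformly in $z$,
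$$\oint F^n\frac{dw}{p}=\pm\Big[\frac{e^{i\theta}F_\sigma^n}{p(\sigma)}\sqrt{\frac{2\pi}{n\lambda}}\,\Big]
=\pm i\sqrt{\frac{2\pi}n}\,\Big[\frac{F_\sigma^n}{\sqrt{3\sigma^4+1}}\Big].$$
Finally, $n!\,e^n/n^n=[\sqrt{2\pi n}]$. ∎

## 5. Proof of (a) and (b)

By Lemmas 1(1) and 2, $I_R$ follows $\psi_R$ at every $z\neq0$ with $\operatorname{Re}z\le0$. This includes $z_1$ and $z_2$, because the proof of Lemma 1(1) uses only that $\psi_R$ is simple. By symmetry, $I_P$ follows $\psi_P$ at every $z\ne0$ with $\operatorname{Re}z\ge0$.

**The open left half-plane.** Let $\operatorname{Re}z<0$ and $z\ne z_1,z_2$. By Lemmas 1(2) and 2, one of $I_P,I_Q,I_E$ follows $\sigma$ at $z$, and another follows $\tau$.

If $z\notin\Sigma$, then (1) and (12) show that the third function follows the higher of $\sigma,\tau$. So exactly one of the three follows the lower saddle. Call it *recessive*. The recessive function is locally constant, hence constant on each component of the half-plane minus $\Sigma$.

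If $z\in\Sigma$, the order of the two heights reverses across $\Sigma$. So the function following $\sigma$ is recessive on one side, and the function following $\tau$ is recessive on the other. Thus:

> Adjacent components have different recessive functions, and each of these keeps following its saddle across the common arc.

In the left halves of $D_{\infty,U}$ and $D_{\infty,L}$ the recessive function is $I_P$. Indeed, it follows $\psi_P$ near the imaginary axis, and $\psi_P$ is the lower saddle by (11). The domains $D_P$ and $D_{\infty,P}$ are adjacent to these halves and to each other. So their recessive functions are $I_Q$ and $I_E$, in some order.

The contour $|w|=\frac12$ gives $\limsup_n|I_Q|^{1/n}\le Ce^{3|z|/2}$. By (8), this is less than $|F_P|$ for large negative $z$. So $I_Q$ is recessive in $D_{\infty,P}$. By (11), the saddles followed are therefore these, with the recessive entries boxed:

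| | $I_P$ | $I_Q$ | $I_E$ |
|---|---|---|---|
| left halves of $D_{\infty,U}$, $D_{\infty,L}$ | $\boxed{\psi_P}$ | $\psi_Q$ | $\psi_Q$ |
| $D_{\infty,P}$ | $\psi_P$ | $\boxed{\psi_Q}$ | $\psi_P$ |
| $D_P$ | $\psi_P$ | $\psi_P$ | $\boxed{\psi_Q}$ |

Each boxed entry extends across the open arcs of $\Sigma$ that bound its domain. For $I_X$, these are exactly the arcs of $\Sigma$ that do not belong to $\Gamma_X$.

**The imaginary axis.** At $iy\ne0$, Lemmas 1(3) and 2 show that $I_Q$ or $I_E$ follows $\psi_Q$. If $|y|\le y^*$, it is $I_E$, because $I_Q$ follows $\psi_P$ at nearby points of $D_P$. If $|y|>y^*$, then $H_Q>H_P=H_R$, so both do, by (1).

**Signs and the origin.** Let $V_X$ be the main term claimed in (a). It is analytic on the connected set $\mathbb C\setminus\Gamma_X$. By the above and by symmetry, $I_X=\epsilon_X[V_X]$ locally uniformly on $\mathbb C\setminus(\Gamma_X\cup\{0\})$, with a constant $\epsilon_X=\pm1$.

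For $X=P,Q,R$, the quotient $I_X/V_X$ is analytic at $\infty$ with value $1$, by (8), (9) and the leading coefficients. Its mean over a large circle is therefore $1$, so $\epsilon_X=1$. At $iy$ with $y>y^*$ we have $I_E/I_Q\to1$, so $\epsilon_E=1$.

The origin lies on $\Gamma_Q$. For $X=P,R,E$, the quotient $I_X/V_X$ is analytic at $0$; for $X=E$ this holds because $W_Q$ vanishes there to order exactly $3n+2$. The maximum principle extends the estimate over the origin. This proves (a).

**Part (b).** The first two formulas follow by inserting (a) into (1), as in [KVW, §7.3]. Near the open arc $\Gamma_P$, the third follows from $I_P=I_E-I_Q-I_R$, since $W_R/W_P$ is exponentially small by (12). Elsewhere in its region, $W_Q/W_P$ is exponentially small and the formula is just (a). ∎

## 6. Proof of (c)

We define the coefficients of the Airy functions exactly and estimate them on circles about $z_1$. Dunster, Gil and Segura [DGS] use this device at turning points of differential equations. It also resembles the matching of local parametrices in Riemann–Hilbert analysis.

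We use the following facts [DLMF, §§9.2, 9.7]. The sum $y_{-1}+y_0+y_1$ is zero. Any two of the $y_k$ have a nonzero constant Wronskian. As $t\to\infty$ in closed subsectors of $|\arg t|<\pi$, with relative error $O(t^{-3/2})$,
$$\operatorname{Ai}(t)\sim\frac{t^{-1/4}e^{-\frac23t^{3/2}}}{2\sqrt\pi},\qquad 
\operatorname{Ai}'(t)\sim-\frac{t^{1/4}e^{-\frac23t^{3/2}}}{2\sqrt\pi}. \tag{13}$$

By (12), we can choose a disc about $z_1$ on whose closure $f$ is conformal and $H_R<\min(H_P,H_Q)$. In this disc, the domains $D_P$, $D_{\infty,U}$, $D_{\infty,P}$ correspond to $\arg f$ in $(-\pi,-\frac\pi3)$, $(-\frac\pi3,\frac\pi3)$, $(\frac\pi3,\pi)$. Since $e^{2\varphi}=F_Q/F_P$, (11) shows that $\varphi=\frac23f^{3/2}$ with the principal power. The function $G^2=F_PF_Q$ is analytic and zero-free in the whole disc, and hence so is $G$.

Let $(X_0,X_{-1},X_1)$ be either of the triples
$$(I_P,\ I_Q,\ I_R-I_E),\qquad (I_P,\ I_Q+I_R,\ -I_E).$$
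Both have sum zero. Hence there are unique analytic functions $A_n,B_n$ in the disc such that
$$X_k=\sqrt\pi\,G^N\Big(N^{1/6}A_n\,y_k(N^{2/3}f)+N^{-1/6}B_n\,y_k'(N^{2/3}f)\Big),\qquad k=-1,0,1. \tag{14}$$
Indeed, two of these equations determine $A_n$ and $B_n$, and they imply the third.

The term $I_R$ is negligible. So for either triple, (a) gives, locally uniformly in the punctured disc,
$$X_0=[a_P]\,G^Ne^{-N\varphi}\quad(|\arg f|<\pi),\qquad X_{\pm1}=\mp[a_Q]\,G^Ne^{N\varphi}\quad(|\arg f\pm\tfrac{2\pi}3|<\pi).$$
In the second formula, the functions are continued analytically across $\Gamma_P$. These sectors are exactly those in which (13) applies to $y_k$. With $u=A_nf^{-1/4}$ and $v=B_nf^{1/4}$, equation (14) becomes
$$[u]-[v]=2a_P\quad(k=0),\qquad [u]+[v]=2ia_Q\quad(k=\pm1). \tag{15}$$

Near any point off $\Gamma_P$, both equations in (15) are available. Near a point of $\Gamma_P\setminus\{z_1\}$, we have the second equation for the branches continued from either side. There $u_+=iu_-$ and $v_+=-iv_-$, and $a_{Q+}=a_{P-}$ by (10). So the second equation for the $+$ branches is the first equation for the $-$ branches, and again both are available.

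Solving (15) gives, locally uniformly in the punctured disc,
$$A_n=\alpha+O(1/n),\qquad B_n=\beta+O(1/n). \tag{16}$$
By the maximum principle, $A_n$ and $B_n$ converge near $z_1$ as well. So $\alpha,\beta$ extend analytically, and (16) holds uniformly in a full disc about $z_1$.

It remains to show that $\alpha\beta\ne0$ at $z_1$. We have
$$-\alpha\beta=a_P^2+a_Q^2=G^{-2}\big(e^{2\varphi}s_P^{-2}+e^{-2\varphi}s_Q^{-2}\big).$$
As $z\to z_1$, the exponentials may be replaced by $1$, since $\varphi=O(|z-z_1|^{3/2})$ and $s_P^{-2},s_Q^{-2}=O(|z-z_1|^{-1/2})$. The residues in $w$ of $1/\big(p\,(3zp-p')\big)$ sum to zero, which gives
$$s_P^{-2}+s_Q^{-2}+s_R^{-2}=\tfrac14+1+\tfrac14=\tfrac32 .$$
So we need only $s_R(z_1)^2\ne\frac23$. The product of the saddles gives $|\psi_R(z_1)|=3^{-1/4}$, so $|s_R(z_1)^2-1|=1$, as required.

Thus $A_n=[\alpha]$ and $B_n=[\beta]$ in a smaller disc. Equation (14) for the two triples gives (c). ∎

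## 7. Proof of (d)

For $X=P,Q,R$, the function $\chi_X$ is bounded and analytic off $\Gamma_X$. It equals $\chi_X(\infty)+\frac1{3z}+O(z^{-2})$ at infinity. Cauchy's formula gives
$$3\big(\chi_X(z)-\chi_X(\infty)\big)=\int\frac{d\mu_X(\zeta)}{z-\zeta},$$
so $\mu_X$ has mass $1$. In each identity of (5), the two sides have the same logarithmic derivative, by (4) and $\psi_P+\psi_Q+\psi_R=1/z$. By (8), both sides are asymptotic to $z$ at infinity. The domains are connected, so (5) follows.

Now let $X$ be any of $P,Q,R,E$. The functions $U_n=\frac1n\log|I_X|$ are subharmonic, and a fixed contour in (2) gives $U_n\le C(1+|z|)$. By (a), they converge almost everywhere to $U=H_{\chi_X}$.

We use the standard compactness theorem [H, Theorem 4.1.9]: a sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. It follows that $U_n\to U$ in $L^1_{\rm loc}$.

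The function $U$ is continuous across $\Gamma_X$, because the saddles on the two sides have equal height. Also $2\partial_zU=3\chi_X$. Therefore $\frac1{2\pi}\Delta U=\mu_X$, with an additional term $3\delta_0$ when $X=E$. That term accounts for the omitted zeros at the origin. Taking Laplacians, we obtain $\nu_n\to\mu_X$ against compactly supported test functions. In particular, $\mu_X\ge0$.

For $X=P,Q,R$ all these measures have mass $1$, so the convergence extends to bounded continuous functions.

For $X=E$, apply Jensen's formula about a fixed point where $U_n$ has a finite limit (compare [KVW, §7.2]). It gives $\nu_n(\{|z|\le r\})\le C'r$ for $r\ge1$ and large $n$. Hence $\int_{|z|>r}|z|^{-2}\,d\nu_n=O(1/r)$ uniformly, and the same bound holds for $\mu_E$. So the convergence extends to continuous $\phi=O(|z|^{-2})$. ∎
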